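\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,tikz}

\newcommand{\E}{\mathbb E}
\newcommand{\Pw}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\LARGE Survival and extinction in the partial duplication\\ random graph with edge deletion}
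\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider a random graph in continuous time in which vertices are copied, a copy inherits each edge with probability $p$, and edges are lost at rate $\delta$. Hermann and Pfaffelhuber found the exponential decay rate of the expected frequency of non-isolated vertices. We determine the asymptotics of the frequency itself, for all $p\in(0,1)$, all $\delta\ge0$ and every initial graph. For $\delta<2p$, critical curves included, it is almost surely asymptotic to an explicit function times a random factor, which vanishes only if all edges die out. For $\delta\geq 2p$ we find the asymptotic probability that an edge is left, and the conditional limit law of the frequency. At $\delta=2p$, this probability decays like $1/t$ and the limit is an explicit Pareto law. Where the limiting frequency of isolated vertices is random, we identify its atoms and show that it has a positive density on $(0,1)$.
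\end{abstract}

{\small\noindent\emph{AMS subject classification.} 05C80 (Primary), 60J80, 60F15 (Secondary).\\
\emph{Keywords and phrases.} Random graph; duplication; degree distribution; Yaglom limit}

\section{Introduction}
Protein interaction networks grow largely through the duplication of genes. The partial duplication graph of \cite{Bhan,Chung} is the simplest model of this mechanism: a randomly chosen vertex obtains a copy, which inherits each of its edges with probability $p$. Hermann and Pfaffelhuber \cite{HP16} proved that the frequency of isolated vertices tends to one if and only if $p\le p^\ast$, where $p^\ast e^{p^\ast}=1$. For $p<1/e$, Jordan \cite{Jordan} showed that the degree distribution of the remaining vertices converges, and its tail was found in \cite{JTS}. Barbour and Lo \cite{BL} described the large degrees in the expected degree distribution for $p>p^\ast$. For variants of the model see \cite{LRZ,Dey} and the references given there.

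We work with the extension introduced in \cite{HP}, in which every edge also disappears at rate $\delta$. Let $F_+(t)$ be the frequency of non-isolated vertices at time $t$. Theorem~1 of \cite{HP} distinguishes three ranges of parameters. It gives an asymptotic equivalent of $\E[F_+(t)]$ in the first, the exponential decay rate of $\E[F_+(t)]$ in the second, and its positive limit in the third. It also shows that $F_+(t)$ converges almost surely, but it gives no rate for the random variable itself. Under edge deletion, the mean need not be a good guide, since the graph can lose all its edges. For $\delta\ge2p$ it does so almost surely.

Here we obtain the asymptotics of $F_+(t)$ for all parameters. We start with an explicit equivalent of the mean (see Theorem~\ref{T1}). For $\delta<2p$, we show that $F_+(t)$ is almost surely of the order of its mean unless the edges die out, and we describe the random limit (see Theorem~\ref{T2}). For $\delta\ge2p$, we prove limit theorems of Kolmogorov and Yaglom type (see Theorem~\ref{T3}). The edges do not form a branching process, since edges with a common vertex are copied simultaneously, and this dependence enters the constants at $\delta=2p$. Section~\ref{S3} rests on an integral formula for the moments of a dual process. In Section~\ref{S4}, we pass to independent duplication clocks and prove a concentration bound which is uniform over all concave functions of the degrees. Section~\ref{S5} deals with extinction.

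\section{Model and main results}

\begin{definition}[The graph process]
Fix $p\in(0,1)$, $\delta\ge0$ and a finite simple graph $G_0=(V_0,E_0)$ with $E_0\ne\emptyset$, and put $n_0:=|V_0|$. The Markov process $PD(p,\delta)=(G_t)_{t\ge0}$, $G_t=(V_t,E_t)$, has two kinds of transitions:
\begin{itemize}
\item[--] At rate $(|V_t|+1)/|V_t|$, each vertex $v$ obtains a copy, i.e.\ a new vertex which is joined to each neighbor of $v$ independently with probability $p$.
\item[--] Each edge disappears at rate $\delta$.
\end{itemize}
We write $F_k(t)$ for the fraction of vertices of degree $k$, and set $F_+(t):=1-F_0(t)$ and $B_k(t):=\sum_\ell\binom\ell kF_\ell(t)$. The event of \emph{survival} is $\cS:=\{E_t\ne\emptyset\text{ for all }t\}$.
\end{definition}

\noindent
The one result of \cite{HP} which our proofs use is the following duality. (Numbers of statements in \cite{HP} refer to the arXiv version of April 2019.)

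\begin{lemma}[Duality; {\cite[Lemma 2.3]{HP}}]\label{L:dual}
Let $X$ be the Markov process on $[0,1]$ which follows $\dot X=X(p-\delta-pX)$ and is multiplied by $p$ at the jump times of a unit rate Poisson process $\Pi$. Writing $\E_x$ if $X_0=x$,
\[
\E[F_+(t)]=\sum_{k}F_k(0)\,\E_1[1-(1-X_t)^k].
\]
\end{lemma}

\noindent
Throughout, we use
\[
a:=p-\delta,\qquad L:=\log\tfrac1p,\qquad \psi(\theta):=a\theta+p^\theta,\qquad \rho:=\min_{0\le\theta\le1}\psi(\theta),
\]
and we distinguish five cases, each with its own exponent $\alpha$:
\[
\begin{array}{c|ccccc}
\text{case}&1&2&3&4&5\\\hline
&a<pL&a=pL&pL<a<L&a=L&a>L\\
\rho&2p-\delta&2p-\delta&\frac aL\big(1+\log\frac La\big)&1&1\\
\alpha&0&1/2&3/2&1/2&0
\end{array}
\]
In order to state the constants, let
\[
H(\lambda):=\sum_{k\ge1}(-1)^{k-1}B_k(0)\prod_{\ell=1}^{k-1}\frac{\psi(\ell)-\lambda}{p\ell}.
\]
This is a polynomial with $H(\psi(1))=B_1(0)>0$. In cases 2 and 3, we also set
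\[
b:=\frac ap,\qquad T:=\frac La,\qquad \xi:=\frac1L\log\frac La\in(0,1],\qquad\theta_j:=\xi+\frac{2\pi ij}L\quad(j\in\Z),
\]
so that $\psi'(\theta_j)=0$ and $\psi(\theta_j)=\rho+2\pi ij/T$. In these cases we need the entire function
\[
D(z,w):=\frac1{\Gamma(z-w)}\prod_{n\ge0}\Big(1+\frac{p^{z+n}}{a(z+n-w)}\Big)
\]
and the transform $\widehat m(\theta):=\int_0^\infty(b+z)^{-\theta}m(z)\,dz$ of the function $m$ from the next lemma, which is proved in Section~\ref{ss31}.

\begin{lemma}[The function $m$]\label{L:m}
The function $m(z):=\sum_{n\ge0}(-1)^nz^{-1-n}\prod_{\ell=1}^n\frac{\ell L}{\ell L-1+p^\ell}$, $z>1$, extends to a positive, bounded, real-analytic function on $(0,\infty)$ with
\begin{equation}\label{e:m}
L(1+z)m(z)=\int_z^{z/p}m(s)\,ds.
\end{equation}
\end{lemma}

\begin{theorem}[The mean]\label{T1}
As $t\to\infty$, we have $\E[F_+(t)]\sim\omega(t)\,t^{-\alpha}e^{-(1-\rho)t}$, where $\omega$ is a positive constant except in case 3. In the five cases:
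\begin{enumerate}
\item $\omega=cB_1(0)$, where $c:=\E\big[\big(1+p\int_0^\infty e^{as}p^{\Pi_{ps}}ds\big)^{-1}\big]$.
\item $\omega=B_1(0)\,b\,\widehat m(1)\sqrt{2/(\pi aL)}$.
\item $\omega$ is continuous, strictly positive, $T$-periodic and not constant, and
\[
\omega(t)=\frac{D(\xi+1,\rho/a)}{p\sqrt{2\pi aL}}\sum_{j\in\Z}\frac{\Gamma(\theta_j)\,\widehat m(\theta_j)\,H(\psi(\theta_j))}{D(1,\psi(\theta_j)/a)}\,e^{2\pi ijt/T}.
\]
\item $\omega=H(1)L/(p\sqrt{2\pi})$.
\item $\omega=H(1)(a-L)/p$.
\end{enumerate}
\end{theorem}

\noindent
We turn to the random variable $F_+(t)$. Note that $\rho>0$ if and only if $\delta<2p$.

\begin{theorem}[Almost sure asymptotics]\label{T2}
Let $\delta<2p$. Then $\Pw(\cS)>0$, and there is a random continuous function $W$, which is $T$-periodic in case 3 and constant otherwise, such that the following holds.
\begin{enumerate}
\item $t^\alpha e^{(1-\rho)t}F_+(t)-W(t)\to0$ almost surely and in $\cL^1$, and $\E[W(t)]=\omega(t)$.
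\item Almost surely, $\min_tW(t)>0$ on $\cS$ and $W\equiv0$ off $\cS$.
\item In cases 1--4, the law of each $W(t)$ is absolutely continuous on $(0,\infty)$. In case 5, the law of $F_0(\infty):=\lim_tF_0(t)=1-W$ consists of
\begin{enumerate}
\item an atom at $1$ of mass $1-\Pw(\cS)$, which is positive if and only if $\delta>0$;
\item an atom at $0$, which is present if and only if $G_0$ has no isolated vertex and $\delta\le p-e\log\frac1p$;
\item a Lebesgue density which is positive almost everywhere on $(0,1)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}[Extinction]\label{T3}
Let $\delta\ge2p$ and $t\to\infty$.
\begin{enumerate}
\item If $\delta=2p$, then
\[
\Pw(F_+(t)>0)\sim|E_0|\Big(1+\frac{2p}{n_0}\Big)\frac{2-p}{4p\,t},
\]
and, with $c$ from Theorem~\ref{T1}.1, for all $x\ge0$,
\[
\Pw\big(F_+(t)>x\,te^{-t}\,\big|\,F_+(t)>0\big)\to\Big(1+\frac{2-p}{8pc}\,x\Big)^{-(n_0+1+2p)}.
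\]
\item If $\delta>2p$, there are a constant $c'\in(0,1]$ and a law $\Lambda$ on $\{2,3,\dots\}$, both depending only on $p$ and $\delta$, such that
\[
\Pw(F_+(t)>0)\sim c'|E_0|\Big(1+\frac{2p}{n_0}\Big)e^{-(\delta-2p)t}.
\]
Given $F_+(t)>0$, the variable $e^tF_+(t)$ converges in law to $N/U^\ast$, where $N$ has law $\Lambda$ and $U^\ast$ is independent and $\Gamma(n_0+1+2p,1)$-distributed.
\end{enumerate}
\end{theorem}

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[xscale=9,yscale=3.6]
\draw[thick,->] (0,0)--(1.07,0) node[right] {$p$};
\draw[thick,->] (0,0)--(0,1.12) node[above] {$\delta$};
\draw[dotted] (1,0)--(1,1.1);
\draw[very thick] (0,0)--(.55,1.1);
\draw[domain=0.368:1] plot ({\x},{\x+\x*ln(\x)});
\draw[domain=0.5672:1] plot ({\x},{\x+ln(\x)});
\draw[dashed,domain=0.757:1] plot ({\x},{\x+2.71828*ln(\x)});
\draw (.368,-.08) node {$1/e$} (.567,-.08) node {$p^\ast$} (1,-.08) node {$1$} (-.025,1) node {$1$};
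\draw (.16,.8) node {\small 1, $\delta>2p$} (.47,.5) node {\small 1, $\delta<2p$};
\draw (.54,.09) node {\small 3} (.72,.15) node {\small 5} (.91,.15) node {\small 5};
\end{tikzpicture}
\end{center}
\caption{The cases in the $p$--$\delta$-plane. The thin curves are cases 2 and 4, and the thick line is $\delta=2p$. On and below the dashed curve, $F_0(\infty)$ can have an atom at $0$.}
\end{figure}

\begin{remark}[Interpretations]
\begin{enumerate}
\item Theorems~\ref{T2} and~\ref{T3} together cover all parameters. For $\delta<2p$, we have $F_+(t)\sim W(t)t^{-\alpha}e^{-(1-\rho)t}$ almost surely on $\cS$. For example, $\sqrt t\,F_+(t)$ has a positive finite limit on $\cS$ if $\delta=p-\log\frac1p$. In case 3, $W$ cannot be replaced by a random constant, since its mean is not constant.
\item Every edge is copied at asymptotic rate $2p$. If edges were copied independently at this rate, a single edge would leave descendants at time $t$ with probability $\sim1/(2pt)$ for $\delta=2p$. Simultaneous copying reduces this by the factor $1-p/2$. The factor $1+2p/n_0$ comes from the larger copying rate in small graphs.
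\item We do not have closed formulas for $\Pw(\cS)$, the law of $W$, $c'$ or $\Lambda$.
\end{enumerate}
\end{remark}

\begin{remark}[Connection to previous work]
Cases 1 and 5 of Theorem~\ref{T1} are due to \cite{HP}, with another expression for $c$. In cases 2--4, \cite{HP} gives $\lim\frac1t\log\E[F_+(t)]$, building on \cite{HP2}. Theorem~1.1 of \cite{HP} is stated so as to include our case 2, but its proof requires $a<pL$, and we see that a factor $t^{-1/2}$ is needed on this boundary. Theorem~\ref{T2} replaces the almost sure convergence in \cite[Theorem 1]{HP} by an almost sure equivalent, and the statement that $F_0(\infty)$ is random by a description of its law. The closest earlier result on the random graph is that of \cite{Jordan}, for $\delta=0$ and $p<1/e$. Theorem~\ref{T3} quantifies the extinction of edges proved in \cite[Theorem 2.2]{HP}.

The five cases and the exponents $\alpha$ are familiar from branching processes in random environment; see \cite{GKV,BPS}. Here the environment lives on a moving lattice, which produces the periodic factor. Solving moment recursions for exponential functionals by infinite products is an established method; see \cite{BY,PS}, and \cite{MS} for finite time horizons. Martingales of conditional expectations of degree counts are also used in \cite{Dey}. In Section~\ref{S5} we use a perturbed test function, as in averaging for Markov processes \cite{EK}.
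\end{remark}

\section{Proof of Theorem~\ref{T1}}\label{S3}
Here and below, $C$ denotes finite constants which may change from line to line.

\subsection{The process $X$ and the function $m$}\label{ss31}
Let $S_t:=at-L\Pi_t$ and $I_t:=\int_0^te^{S_s}ds$. Solving the logistic equation gives
\begin{equation}\label{e:X}
X_t=\frac{xe^{S_t}}{1+pxI_t}.
\end{equation}
Thus $X_t$ increases with $x$, and by the Markov property $t\mapsto\E_1[X_t^k]$ is non-increasing. We have $\E[e^{\theta S_t}]=e^{t(\psi(\theta)-1)}$. Under the corresponding tilted law, with expectation $\E^{(\theta)}$, the process $\Pi$ has rate $p^\theta$ and $S$ has mean drift $\psi'(\theta)$. Hence, for $\theta>0$,
\begin{equation}\label{e:tilt}
\nu_\theta(t,x):=e^t\E_x[X_t^\theta]=x^\theta e^{t\psi(\theta)}\,\E^{(\theta)}[(1+pxI_t)^{-\theta}].
\end{equation}
Write $\nu_k(t):=\nu_k(t,1)$. The generator of $X$ and Lemma~\ref{L:dual} yield
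\begin{equation}\label{e:rec}
\nu_k'=\psi(k)\nu_k-pk\,\nu_{k+1},\qquad e^t\E[F_+(t)]=\sum_{k\ge1}(-1)^{k-1}B_k(0)\nu_k(t)\ \ge\ F_+(0)\nu_1(t).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L:m}]
The coefficients of the series grow at most polynomially, and comparing coefficients gives \eqref{e:m} for $z>1$. The derivative of \eqref{e:m} reads $L((1+z)m(z))'=m(z/p)/p-m(z)$. This linear differential equation extends $m$ analytically to $(p,\infty)$, $(p^2,\infty)$, and so on, and \eqref{e:m} persists. Since $m(z)>0$ for large $z$, a largest zero of $m$ would contradict \eqref{e:m}, so $m>0$. Finally, \eqref{e:m} gives $m(z)\le\frac12\sup_{[z,z/p]}m$ for small $z$, so $m$ is bounded.
\end{proof}

\subsection{An integral formula}
In this subsection and the next, we are in case 2 or 3, and $k>\xi$ is an integer. Put $\chi:=\psi/a$. From its definition,
\begin{equation}\label{e:D}
D(z,w)=(\chi(z)-w)\,D(z+1,w).
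\end{equation}
Since $D(z+n,w)\neq0$ for large $n$, we have $D(z,w)=0$ if and only if $w=\chi(z+n)$ for some $n\in\N_0$. For $\Re\theta>0$ and $y\in(0,1)$, let
\[
\Phi_\theta(y):=\sum_{n\ge0}\Gamma(\theta+n)D(\theta+n+1,\chi(\theta))\,y^{\theta+n},\qquad R_k(\theta,y):=\frac{\Phi_\theta(y)}{D(k,\chi(\theta))}.
\]

\begin{lemma}[Moments of $X$]\label{L:MB}
The function $R_k(\cdot,y)$ is holomorphic near the line $\Re\theta=\xi$. On this line, $R_k$ and $\partial_\theta R_k$ are $O(e^{-|\Im\theta|})$, locally uniformly in $y\in(0,1)$. For all $t\ge0$,
\begin{equation}\label{e:MB}
\nu_k(t,by)=\frac{b^k}{2\pi i\,\Gamma(k)}\int_{\xi-i\infty}^{\xi+i\infty}e^{t\psi(\theta)}R_k(\theta,y)\chi'(\theta)\,d\theta.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Poles.} For $\Re\theta>\xi$, the derivative $\chi'(\theta)=1-p^{\theta-\xi}$ has positive real part. Integrating along segments, we get $\chi(\theta)\ne\chi(j)$ whenever $\Re\theta\ge\xi$, $j\geq k$ and $\theta\ne j$. So the only poles of $1/D(k,\chi(\theta))$ in $\{\Re\theta\ge\xi\}$ are simple ones at $k,k+1,\dots$ We also note that $|\chi(\ell)-\chi(j)|\ge\chi'(k)|\ell-j|$ for $\ell,j\ge k$.

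\emph{Step 2: Bounds.} Let $\theta=u+iv$ with $u\ge\xi/2$, and $\eps:=p^\theta/a$, so that $|\eps|\le1/a$. Then
\[
D(\theta+n+1,\chi(\theta))=\frac1{\Gamma(n+1-\eps)}\prod_{\ell>n}\Big(1+\frac{\eps p^\ell}{\ell-\eps}\Big)
\]
is an entire function of $\eps$ alone, and it is bounded by $C(n+1)^{1/a}/n!$. Fix $0<y''<y'<1$ and allow complex $y$ with $\Re y>0$ and $|y|\le y''$. As $|\Gamma(\theta+n)|\le\Gamma(u+n)$, the binomial series gives
\[
|\Phi_\theta(y)|\le C\,\Gamma(u)\,e^{|v||\arg y|}\big(|y|/(1-y')\big)^u.
\]
Now suppose that $|v|$ is large, or that $u\in\N+\frac12$ is large. Then $w:=\chi(\theta)=\theta+\eps$ is large and has distance at least $\frac14$ from $\Z$, so the product in $D(k,w)$ is close to $1$. By the reflection formula and Stirling's formula,
\[
\frac1{|D(k,w)|}\le2|\Gamma(k-w)|=\frac{2\pi}{|\sin\pi w|\,|\Gamma(\theta+\eps+1-k)|}\le\frac{C|\theta|^Ce^{-\pi|v|}}{|\Gamma(\theta)|}.
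\]
The ratio $\Gamma(u)/|\Gamma(\theta)|=\prod_{n\ge0}|1+iv/(u+n)|$ decreases in $u$, so it is at most $C(1+|v|)e^{\pi|v|/2}$. For such $\theta$ we obtain
\begin{equation}\label{e:Rb}
|R_k(\theta,y)|\le C|\theta|^Ce^{-(\pi/2-|\arg y|)|v|}\big(|y|/(1-y')\big)^u.
\end{equation}
Together with Cauchy's estimate, this gives the bounds in the lemma.

\emph{Step 3: The case $t=0$.} Let $K(y):=\frac1{2\pi i}\int_{\xi-i\infty}^{\xi+i\infty}R_k(\theta,y)\chi'(\theta)d\theta$. By \eqref{e:Rb}, $K$ is holomorphic on $\{|y|<1,\ \Re y>0\}$. For $0<y<\frac13$, take $y'=\frac12$ and move the contour to the right, through the lines $u\in\N+\frac12$. The integrals over these lines tend to $0$. Since $\chi'(\theta)/(\chi(j)-\chi(\theta))$ has residue $-1$ at $j$, we get from \eqref{e:D}
\[
K(y)=\sum_{j\ge k}\sum_{N\ge j}\Gamma(N)\,y^N\prod_{k\le\ell\le N,\ \ell\ne j}\frac1{\chi(\ell)-\chi(j)}.
\]
By Step 1, the double series converges absolutely for $y<\chi'(k)/2$. For fixed $N>k$, the sum of the products over $j$ is, up to its sign, a divided difference of a constant function, so it vanishes. Therefore $K(y)=\Gamma(k)y^k$ for small $y$, and by analyticity for all $y\in(0,1)$.

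\emph{Step 4: General $t$.} The process $Y:=X/b$ has generator $\cA-1$, where
\[
\cA f(y):=ay(1-y)f'(y)+f(py),\qquad\text{so that}\qquad\cA y^z=a\big(\chi(z)y^z-zy^{z+1}\big).
\]
From \eqref{e:D} we get $\cA\Phi_\theta=\psi(\theta)\Phi_\theta$. If $Y_0=y<1$, then $Y$ stays below a deterministic $y''<1$ up to time $t$, and $\Phi_\theta(y)$ and $y\Phi_\theta'(y)$ are bounded on $(0,y'']$. Dynkin's formula gives $e^t\E[\Phi_\theta(Y_t)]=e^{t\psi(\theta)}\Phi_\theta(y)$. Now apply Step 3 at $Y_t$ and use Fubini's theorem.
\end{proof}

\subsection{Asymptotics of the moments}

\begin{lemma}\label{L:as}
We have $t^{3/2}e^{-\rho t}\nu_k(t)-\omega_k(t)\to0$, where
\[
\omega_k(t)=\sum_{j\in\Z}\kappa_{k,j}\,\widehat m(\theta_j)\,e^{2\pi ijt/T},\qquad\kappa_{k,j}:=\frac{b^k\,\Gamma(\theta_j)\,D(\xi+1,\chi(\xi))}{a\sqrt{2\pi aL}\;\Gamma(k)\,D(k,\chi(\theta_j))}\ne0,
\]
and the series converges absolutely.
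\end{lemma}

\begin{proof}
\emph{Step 1: Start in $x=by<b$.} Integration by parts in \eqref{e:MB} gives
\[
\nu_k(t,x)=-\frac{b^k}{2\pi\Gamma(k)\,at}\sum_{j\in\Z}e^{t\psi(\theta_j)}\int_{-\pi/L}^{\pi/L}e^{t\phi(s)}\,\partial_\theta R_k(\theta_j+is,y)\,ds,
\]
where $\phi(s):=ias+\frac aL(e^{-iLs}-1)=-\frac12aLs^2+O(s^3)$ and $\Re\phi(s)\le-s^2/C$. Substitute $s=s'/\sqrt t$ and use dominated convergence. We obtain $t^{3/2}e^{-\rho t}\nu_k(t,x)-\omega_k(t,x)\to0$, where
\begin{equation}\label{e:fj}
\omega_k(t,x):=\sum_jf_j(x)e^{2\pi ijt/T},\qquad f_j(by):=-\frac{b^k\,\partial_\theta R_k(\theta_j,y)}{a\sqrt{2\pi aL}\;\Gamma(k)}.
\end{equation}
Moreover, $\sum_j|f_j(x)|\le C$ and
\begin{equation}\label{e:ub}
\nu_k(t,x)\le C(1+t)^{-3/2}e^{\rho t},
\end{equation}
both locally uniformly in $x\in(0,b)$.

\emph{Step 2: Start in any $x\in(0,1]$.} Choose $n$ with $p^n<b$, and let $\tau$ be the $n$th jump time of $\Pi$. Between jumps, $X$ moves monotonically towards $b$. So $X_\tau$ lies in $[p^n(x\wedge b),\,p^n\vee pb]$, a compact subset of $(0,b)$. We have
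\[
\nu_k(t,x)=\E_x[e^\tau\nu_k(t-\tau,X_\tau);\,\tau\le t]+O(t^{n-1}),
\]
and $\E[(1+\tau)^{3/2}e^{(1-\rho)\tau}]<\infty$ because $\rho>0$. By dominated convergence, the conclusion of Step 1 extends to $x$, with $f_j(x)=\E_x[e^{(1-\psi(\theta_j))\tau}f_j(X_\tau)]$. By monotonicity in $x$, the bound \eqref{e:ub} is now uniform on $(0,1]$. We may thus pass to the limit in $\nu_k(t+s,x)=e^s\E_x[\nu_k(t,X_s)]$ and take Fourier coefficients. This shows that $f=f_j$ is bounded on $(0,1]$ and satisfies
\begin{equation}\label{e:eig}
e^s\E_x[f(X_s)]=e^{s\psi(\theta_j)}f(x),\qquad s\ge0.
\end{equation}

\emph{Step 3: Identification of $f_j$.} Let $h_j(x):=\int_0^\infty\varphi(z)m(z)dz$ with $\varphi(z):=(b/x+z)^{-\theta_j}$. Using $p^{\theta_j}=a/L$, we compute in the variable $y=x/b$ that
\[
\cA h_j-\psi(\theta_j)h_j=a\int_0^\infty\Big((1+z)\varphi'(z)-\frac1L\int_{pz}^z\varphi'(s)\,ds\Big)m(z)\,dz,
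\]
which vanishes by Fubini's theorem and \eqref{e:m}. As $h_j$ and $xh_j'$ are bounded on $(0,1]$, the function $h_j$ satisfies \eqref{e:eig} as well. Since $m$ is bounded and $m(z)=1/z+O(z^{-2})$ at infinity,
\[
h_j(by)=y^{\theta_j}\log\tfrac1y+O(y^\xi),\qquad y\to0.
\]
On the other hand, $\chi'(\theta_j)=0$, and $D(\theta_j+1,\chi(\theta_j))$ does not depend on $j$. So the term $n=0$ of $\Phi_\theta$ gives $f_j(by)=\kappa_{k,j}\,y^{\theta_j}\log\frac1y+O(y^\xi)$. Thus $f:=f_j-\kappa_{k,j}h_j$ satisfies \eqref{e:eig} and $|f(x)|\le Cx^\xi$ on $(0,1]$. By \eqref{e:tilt},
\[
|f(x)|\le Ce^{-\rho s}\nu_\xi(s,x)\le C\,\E^{(\xi)}[(1+pxI_s)^{-\xi}]\xrightarrow{s\to\infty}0,
\]
because $S$ is centered under the tilted law, whence $I_\infty=\infty$. So $f_j(1)=\kappa_{k,j}\widehat m(\theta_j)$. Finally, $\kappa_{k,j}\ne0$ since $\chi(\xi+n)\ne\chi(\xi)$ for $n\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
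1. Here $\rho=\psi(1)$ and $\psi'(1)<0$. By \eqref{e:tilt}, $e^{-\rho t}\nu_1(t)=\E^{(1)}[(1+pI_t)^{-1}]\downarrow c>0$. Moreover, $e^{-\rho t}\nu_2(t)\le\E^{(1)}[X_t]\le\E^{(1)}[1\wedge e^{S_t}]\to0$. Since $\nu_k\le\nu_2$ for $k\ge2$, the claim follows from \eqref{e:rec}.

\medskip\noindent
2. Now $\psi'(1)=0$, so $e^{-\rho t}\nu_1(t)\downarrow0$ by \eqref{e:tilt}. From \eqref{e:rec} and Lemma~\ref{L:as} with $k=2$,
\[
e^{-\rho t}\nu_1(t)=p\int_t^\infty e^{-\rho s}\nu_2(s)\,ds\sim2p\,\kappa_{2,0}\,\widehat m(1)\,t^{-1/2},
\]
where $\kappa_{2,0}=b^2/(a\sqrt{2\pi aL})$. Again $\nu_2=o(\nu_1)$, and the claim follows.

\medskip\noindent
3. Lemma~\ref{L:as} applies to all $k\ge1$, and \eqref{e:D} gives $\kappa_{k,j}=\kappa_{1,j}\prod_{\ell<k}(\psi(\ell)-\psi(\theta_j))/(p\ell)$. With \eqref{e:rec}, we get $t^{3/2}e^{(1-\rho)t}\E[F_+(t)]-\omega(t)\to0$ for the stated $\omega$. The function $\omega_1$ is non-negative, periodic and has non-zero mean, and $e^{(\rho-1)t}\omega_1(t)$ is non-increasing because $\E_1[X_t]$ is. So $\omega_1$ has no zero, and $\omega\ge F_+(0)\omega_1>0$.

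To see that $\omega$ is not constant, let $g(w):=e^{(1-\xi)w}m(e^w-b)$ for $w>\log b$, and $g(w):=0$ otherwise. The numbers $\widehat m(\theta_j)/L$ are the Fourier coefficients of $\bar g(w):=\sum_{n\in\Z}g(w+nL)$. Near $w=\log b$, the terms with $n<0$ vanish, and those with $n>0$ have a real-analytic sum by Lemma~\ref{L:m}. The term $n=0$ vanishes to the left of $\log b$ and is positive to the right. So $\bar g$ is not a trigonometric polynomial, and $\widehat m(\theta_j)\ne0$ for infinitely many $j$. As $H$ has only finitely many zeros, $\omega$ is not constant.

\medskip\noindent
4. and 5. Let $\mu_k(t):=\E_1[X_t^k]$ and $\bar S_t:=\sup_{s\le t}S_s$. By \eqref{e:X} and $X\le1$,
\[
p\int_0^tX_s\,ds=\log(1+pI_t)\in[\bar S_t,\ \bar S_t+\log(1+pt)].
\]
We have $\E[\bar S_t]\sim(a-L)t$ if $a>L$. If $a=L$, Donsker's theorem and Doob's inequality give $\E[\bar S_t]\sim L\sqrt{2t/\pi}$. By the monotone density theorem \cite[Theorem 1.7.2]{BGT}, a monotone function $\mu$ with $\int_0^t\mu\sim Ct^\beta$, $\beta>0$, satisfies $\mu(t)\sim C\beta t^{\beta-1}$. Hence $\mu_1(t)\to(a-L)/p$ in case 5, and $\mu_1(t)\sim L/(p\sqrt{2\pi t})$ in case 4. Next, \eqref{e:rec} gives $pk\int_0^t\mu_{k+1}=(\psi(k)-1)\int_0^t\mu_k+O(1)$, where $\psi(k)>1$. By the same theorem and induction, $\mu_{k+1}\sim\mu_k(\psi(k)-1)/(pk)$. So $\E[F_+(t)]/\mu_1(t)\to H(1)$, and $H(1)\ge F_+(0)>0$. \qed

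\section{Proof of Theorem~\ref{T2}}\label{S4}

\subsection{Independent clocks}\label{ss41}
Let $\bP_G$ be the law of the process started in $G$ in which every vertex is copied at rate~$1$. We write $\bE_G$, $\cG$ and $\|\cdot\|_q$ for its expectation, generator and $\cL^q$-norms, drop the index if $G=G_0$, and let $(\cF_t)$ be the natural filtration. Under $\bP$, the size $|V_t|$ is a Yule process (see \cite{AN}). So $U_t:=e^{-t}|V_t|$ is a martingale which is bounded in every $\cL^q$, its limit $U_\infty$ is $\Gamma(n_0,1)$-distributed, and $\|U_\infty-U_t\|_2\le Ce^{-t/2}$. Also $\bE[1/U_t]\le1$, since $e^t/(|V_t|-1)$ is a martingale. All functionals and jump rates below are bounded by polynomials in $|V_t|$, so Dynkin's formula applies.

For a graph $G$ with degrees $d_v$ and maximal degree $\Delta(G)$, set $N_f(G):=\sum_vf(d_v)$. In particular, $N_+$ is the number of non-isolated vertices, $A_k:=\sum_v\binom{d_v}k$ and $\Sigma_k:=\sum_vd_v^k$. We abbreviate $N_f(t):=N_f(G_t)$, and so on. Let $\cC$ be the set of non-decreasing concave functions $f$ on $\N_0$ with $f(0)=0$. Then
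\begin{equation}\label{e:gen}
\cG N_f=\sum_v\Big(pd_v\big(f(d_v+1)-f(d_v)\big)+\delta d_v\big(f(d_v-1)-f(d_v)\big)+\E[f(\mathrm{Bin}(d_v,p))]\Big),
\end{equation}
and in particular
\begin{equation}\label{e:Ak}
\cG A_k=\psi(k)A_k+p(k-1)A_{k-1},\qquad k\ge1.
\end{equation}

\begin{lemma}[Change of measure and first moments]\label{L:com}
\begin{enumerate}
\item On $\cF_t$, we have $d\Pw=(U_t/n_0)\,d\bP$. On $\cF_\infty$, the laws $\Pw$ and $\bP$ are equivalent.
\item $\bE_G[N_+(t)]=N_{f_t}(G)$, where $f_t(k):=e^t\E_1[1-(1-X_t)^k]$. Here $f_t\in\cC$ and $f_t(1)=\nu_1(t)$.
\item $\bE[\Sigma_k(t)]\le C_ke^{(ka^++1)t}$, where $a^+:=a\vee0$. If $a<0$, then $\bE[\Sigma_k(t)]\le C_ke^{\rho t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $\Pw$, every copying event in a graph with $n$ vertices has its rate multiplied by $(n+1)/n$, and the total jump rate is larger by exactly $1$. So the likelihood ratio is $e^{-t}\prod_{n=n_0}^{|V_t|-1}\frac{n+1}n=U_t/n_0$. It converges in $\cL^1$ to a positive limit, which proves~1. Then 2.\ follows from Lemma~\ref{L:dual}. For 3., solve \eqref{e:Ak} inductively, noting that $\psi(\ell)\le ka^++p$ for $1\le\ell\le k$, and that $\psi(\ell)<\psi(1)=\rho$ for $\ell\ge2$ if $a<0$.
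\end{proof}

\noindent
We construct the process under $\bP_G$ from finitely many independent inputs. For each vertex $x$ of $G$, the input is the Yule tree $\cT_x$ formed by $x$ and its descendants. For each edge $e=\{x,y\}$, the input consists of a $p$-coin and an exponential lifetime for each pair of potential descendants of $x$ and $y$. Every later edge descends from exactly one edge $e=\{x,y\}$ of $G$, and joins a descendant of $x$ to a descendant of $y$. The subgraph on $\cT_x\cup\cT_y$ is a copy of the process started in the single edge $K_2$.

\subsection{Concentration}
Fix $\eta\in(0,\frac12]$ and put $\Xi(G):=\Delta(G)|V(G)|^\eta$. The constants in this subsection do not depend on $G$ or $f$.

\begin{lemma}[Variance]\label{L:var}
For $f\in\cC$ and $h\ge0$, we have $\Var_G N_f(h)\le C_hf(1)^2\Sigma_2(G)$. For $h\le1$, we also have $\Var_GN_f(h)\le Cf(1)\,\Xi(G)\,\bE_G[N_f(h)]$.
\end{lemma}

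\begin{proof}
Let $K_e$ be the number of edges at time $h$ which descend from $e$, and $K_x:=\sum_{e\ni x}K_e$. Let $\nabla_e$ and $\nabla_x$ be the decrease of $N_f(h)$ if the edges counted by $K_e$ and $K_x$, respectively, are removed. Then $N_f(h)-\nabla_e$ does not depend on the input of $e$, and $N_f(h)-\nabla_x$ does not depend on $\cT_x$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\Var Z\le\sum_i\E[(Z-Z_i)^2]$ if $Z$ is a function of independent inputs and $Z_i$ does not depend on the $i$th of them. So
\[
\Var_GN_f(h)\le\bE_G\Big[\sum_x\nabla_x^2+\sum_e\nabla_e^2\Big].
\]
We have $\nabla_e\le2f(1)K_e$ and $\nabla_x\le2f(1)K_x$. With $|\cT_x|$ the size of $\cT_x$ at time $h$, we have $K_{\{x,y\}}\le|\cT_x||\cT_y|$. Therefore $\|K_e\|_q\le C_{q,h}$ and $\|K_x\|_q\le C_{q,h}d_x$, which gives the first claim.

Let $h\le1$. By concavity, a vertex of degree $d$ which loses $n$ edges loses at most $f(d)n/d$. Hence $\sum_e\nabla_e\le N_f(h)$ and $\sum_x\nabla_x\le2N_f(h)$, and
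\[
\Var_GN_f(h)\le6f(1)\,\|\max_xK_x\|_2\,\|N_f(h)\|_2.
\]
Taking $q=1/\eta$, we get $\|\max_xK_x\|_2\le(\sum_x\|K_x\|_q^q)^{1/q}\le C\,\Xi(G)$. Next,
\[
N_f(h)\le\sum_{x:\,d_x>0}|\cT_x|\,f(d_x)(1+K_x/d_x),
\]
so $\|N_f(h)\|_2\le CN_f(G)$. Finally, each edge of $G$ is still present with probability $e^{-\delta h}$, so concavity gives $\bE_G[N_f(h)]\ge e^{-\delta h}N_f(G)$.
\end{proof}

\begin{lemma}[Uniform concentration]\label{L:unif}
Let $h\le1$, $\eps\in(0,1]$ and $B>0$. With $\bP_G$-probability at least $1-C\,\Xi(G)/(\eps^2B)$,
\[
\big|N_f(h)-\bE_G[N_f(h)]\big|\le3\eps\,\bE_G[N_f(h)]+Bf(1)\qquad\text{for all }f\in\cC.
\]
\end{lemma}

\begin{proof}
Assume that $G$ has an edge. Every $f\in\cC$ is $f(1)$ times a mixture of the functions $k\mapsto k\wedge j$, $j\in[1,\infty]$, so it suffices to treat these. Let $Z_j$ be the corresponding value of $N_f(h)$, and $z_j$ its mean. Both increase with $j$, the map $j\mapsto z_j$ is continuous on $[1,\infty]$, and $z_\infty/z_1\le C\Delta(G)$. So we can choose $1=j_0<\dots<j_n=\infty$ with $z_{j_{\ell+1}}\le(1+\eps)z_{j_\ell}$ and $n\le C\eps^{-1}\log(2\Delta(G))\le C\eps^{-1}|V(G)|^{\eta/2}$. By Lemma~\ref{L:var}, with $\eta/2$ in place of $\eta$,
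\[
\bP_G(|Z_j-z_j|>\eps z_j+B)\le\frac{C\Delta(G)|V(G)|^{\eta/2}z_j}{(\eps z_j+B)^2}\le\frac{C\Delta(G)|V(G)|^{\eta/2}}{\eps B}.
\]
Take a union bound over $j_0,\dots,j_n$, and use monotonicity between these points.
\end{proof}

\subsection{The number of non-isolated vertices}
Let $\delta<2p$ and $r(t):=(1+t)^{-\alpha}e^{\rho t}$, and set $T:=1$ outside case 3. What makes the argument work in all cases is that the maximal degree grows more slowly than $r$, i.e.
\[
a^+<\rho.
\]
Indeed, $\rho=a+p>0$ in cases 1 and 2, $\rho>p^\xi>p\geq a$ in case 3, and $\rho=1$ in cases 4 and~5. Choose $\eta$ with $a^++4\eta<\rho$. By Lemma~\ref{L:com}.3 with $k$ large, and by Theorem~\ref{T1},
\begin{equation}\label{e:Xi}
\|\Xi(G_t)\|_2\le Ce^{(a^++2\eta)t},\qquad f_{t-s}(1)\le C(1+s)^\alpha e^{-\rho s}r(t),\qquad0\le s\le t.
\end{equation}

\begin{proposition}\label{P:as}
Under $\bP$, the family $N_+(t)/r(t)$ is bounded in $\cL^2$, and $N_+(t)/r(t)-\widetilde W(t)\to0$ almost surely. Here $\widetilde W$ is continuous, $T$-periodic, and constant outside case 3. Almost surely, it is strictly positive on $\cS$ and zero off $\cS$.
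\end{proposition}

\begin{proof}
\emph{Step 1: Second moment.} Consider the martingale $\bE[N_+(t)|\cF_s]=N_{f_{t-s}}(s)$ at the times $s_n:=n\wedge t$. By Lemma~\ref{L:var} and \eqref{e:Xi},
\[
\Var N_+(t)\le C\sum_{0\le n<t}f_{t-s_{n+1}}(1)\,\bE\big[\Xi(G_n)\,\bE[N_+(t)|\cF_n]\big]\le Cr(t)\|N_+(t)\|_2.
\]
Since $\bE[N_+(t)]\le Cr(t)$, this implies $\|N_+(t)\|_2\le Cr(t)$.

\emph{Step 2: Lattice times.} Fix $h\le1$ with $T/h\in\N$. For $t\in h\N$ and $nh\le t$, let $x_n^t:=\bE[N_+(t)|\cF_{nh}]/r(t)$. Apply Lemma~\ref{L:unif} to $G_{nh}$ with $\eps=n^{-2}$ and $B=e^{(a^++3\eta)nh}$. By \eqref{e:Xi}, the probabilities of failure are summable. So almost surely, for all large $n$ and simultaneously for all $t\ge(n+1)h$,
\[
|x_{n+1}^t-x_n^t|\le3n^{-2}x_n^t+e^{(a^++3\eta)nh}f_{t-(n+1)h}(1)/r(t)\le Cn^{-2}(1+x_n^t).
\]
Consequently, for all large $n$ and all $t\ge nh$,
\[
\big|\log\big(1+N_+(t)/r(t)\big)-\log(1+x_n^t)\big|\le C/n.
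\]
Fix $s\in h\Z$ and let $t\to\infty$ along $s+T\N$. For each $n$, Theorem~\ref{T1} with initial graph $G_{nh}$ shows that $x_n^t$ has a finite limit, which does not depend on $s$ outside case 3. Hence $N_+(t)/r(t)$ has a finite limit $\widetilde W(s)$ with the same property. This defines $\widetilde W$ on $T\mathbb Q$.

\emph{Step 3: All times.} Let $t\in[nh,(n+1)h]$. Then $N_+(t)$ is at most the number of descendants at time $(n+1)h$ of the vertices which are non-isolated at time $nh$. For a lower bound, let each of these vertices choose one of its edges at time $nh$, and count those whose edge is still present at time $(n+1)h$. Given $\cF_{nh}$, the two counts have means $e^hN_+(nh)$ and $e^{-\delta h}N_+(nh)$, and variances at most $CN_+(nh)$. Since $\sum_n\bE[N_+(nh)]/r(nh)^2<\infty$, they differ from these means by $o(r(nh))$ almost surely. So
\[
e^{-Ch}\widetilde W(nh)-o(1)\le N_+(t)/r(t)\le e^{Ch}\widetilde W(nh)+o(1),
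\]
where $C$ is deterministic and does not depend on $h$. It follows that $\widetilde W(s')\le e^{C|s-s'|}\widetilde W(s)$ on $T\mathbb Q$. Thus $\widetilde W$ extends to a continuous function which is either strictly positive or identically zero. Letting $h\to0$ gives the claimed convergence.

\emph{Step 4: Positivity.} By Step 1, $\bE[\widetilde W(s)]=n_0\omega(s)>0$. In particular, $q_0:=\bP_{K_2}(\widetilde W>0)>0$. Note that $\{\widetilde W>0\}=\{\liminf_tN_+(t)/r(t)>0\}$. Considering only the descendants of one edge of $G_s$, we get $\bP(\widetilde W>0|\cF_s)\ge q_0$ on $\{E_s\ne\emptyset\}$. By L\'evy's zero--one law, $\widetilde W>0$ almost surely on $\cS$. Off $\cS$, we have $N_+(t)=0$ eventually.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
1. and 2. Put $W:=\widetilde W/U_\infty$ and note that $e^tF_+(t)=N_+(t)/U_t$. The almost sure statements and $\Pw(\cS)>0$ follow from Proposition~\ref{P:as} and Lemma~\ref{L:com}.1. Moreover, $\E[W(t)]=\bE[\widetilde W(t)]/n_0=\omega(t)$. By H\"older's inequality,
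\[
\E\big[(e^tF_+(t)/r(t))^{4/3}\big]\le\|N_+(t)/r(t)\|_2^{4/3}\,\bE[1/U_t]^{1/3}\le C.
\]
Together with $\max_tW(t)\le CW(0)$, this gives convergence in $\cL^1$.

\medskip\noindent
3. All claims concern null sets, so we can work under $\bP$. Let $\zeta$ be the first time at which there is an isolated vertex. On $\{\zeta<\infty\}$, the descendants of such a vertex remain isolated and evolve independently of the rest. Hence
\begin{equation}\label{e:dens}
W(t)=\frac{\widetilde W(t)}{U'+e^{-\zeta}\mathbf e},
\end{equation}
where $\mathbf e$ is standard exponential and independent of $(\widetilde W,U',\zeta)$. So the law of $W(t)$ on $\{\zeta<\infty\}\cap\cS$ is absolutely continuous. On $\{\zeta=\infty\}$, we have $F_+\equiv1$. We claim that, if $G_0$ has no isolated vertex,
\begin{equation}\label{e:zeta}
\bP(\zeta=\infty)>0\quad\text{if and only if}\quad a\ge eL.
\end{equation}
This gives the assertion for cases 1--4, as well as (b). Part (a) follows from 2., because for $\delta>0$ all edges can be deleted before any vertex is copied.

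Let $a<eL$ and $x\in V_0$. At time $t$, the tree $\cT_x$ is a uniform random recursive tree with $e^{t+O(1)}$ vertices. The height of such a tree on $n$ vertices is almost surely asymptotic to $e\log n$ \cite{Pittel}. So the largest generation $g_t$ in $\cT_x$ satisfies $g_t/t\to e$. Condition on $\cT_x$ and follow the ancestral line of a vertex of generation $g_t$. Its neighbors belong to the other trees. So each of its edges is copied at rate $p$, deleted at rate $\delta$, and kept with probability $p$ at each of the $g_t$ changes of generation. Thus $\bP(\zeta>t|\cT_x)\le d_xe^{at-Lg_t}\to0$.

Now let $a\ge eL$, so that $1/L>1$. Define $f(k):=k^{-1/L}\sqrt{\log k}$ for $k\ge3$ and $f(k):=f(3)$ for $k<3$. This function is non-increasing. For $d_v=d\to\infty$ and $\ell:=\log d$, Taylor expansion and binomial concentration show that the summand in \eqref{e:gen} equals
\[
a\,d\,f'(d)+f(pd)+O(f(d)/d)=d^{-1/L}\Big(-(a-eL)\Big(\frac{\sqrt\ell}L-\frac1{2\sqrt\ell}\Big)-\frac{eL^2+o(1)}{8\ell^{3/2}}\Big).
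\]
This is negative for all $d\ge K$, say. So $N_f(t)$ is a non-negative supermartingale until some degree is smaller than $K$, and at that time $N_f\ge f(K)$. With positive probability, the first transitions replace every vertex of $G_0$ by $n$ complete copies. Then all degrees are at least $n$, and $N_f\le n_0nf(n)<f(K)$ if $n$ is large. By the maximal inequality, with positive probability no degree falls below $K$ from then on. This proves \eqref{e:zeta}.

It remains to show that the density in (c) is positive. By \eqref{e:X} and time reversal, $X_t$ started in $1$ has the law of $(e^{-S_t}+p\int_0^te^{-S_s}ds)^{-1}$, which has a strictly positive limit in case~5. Let $G^{(n)}$ arise from $G_0$ by replacing both ends of one edge by $n$ complete copies. All but $n_0-2$ of its vertices have degree at least $n$. By Lemma~\ref{L:dual}, $\E[W]\to1$ as $n\to\infty$ for the process started in $G^{(n)}$. So, given $\eps>0$, there is $n$ with $\bP_{G^{(n)}}(W>1-\eps)>0$. From $G_0$, we reach $G^{(n)}$ together with one additional isolated vertex with positive probability. Starting there, \eqref{e:dens} shows that $W$ has a positive density on $(0,1-\eps)$. \qed

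\section{Proof of Theorem~\ref{T3}}\label{S5}
Let $\delta\ge2p$, so that $a<0$ and $\rho=2p-\delta\le0$. We first work with independent clocks. Write $M:=|E|$, $M_t:=|E_t|$ and $u(t):=\bP_{K_2}(M_t>0)$. By the construction in Section~\ref{ss41},
\begin{equation}\label{e:sub}
\bP_G(M_t>0)\le1\wedge\big(M(G)u(t)\big).
\end{equation}
Let $Q(G)$ be the sum, over all transitions from $G$, of the rate times the squared jump of $M$. Copying $v$ adds $\mathrm{Bin}(d_v,p)$ edges. Together with \eqref{e:Ak}, this gives
\begin{equation}\label{e:MQ}
\cG M=\rho M,\qquad\cG A_2=\psi(2)A_2+2pM,\qquad Q=2p^2A_2+(2p+\delta)M.
\end{equation}

\subsection{The case $\delta>2p$}

\begin{proposition}\label{P:sub}
There are $c'\in(0,1]$ and a law $\Lambda$ on $\{2,3,\dots\}$ such that, for every $G$ with an edge, $\bP_G(M_t>0)\sim c'M(G)e^{\rho t}$, and the law of $N_+(t)$ given $M_t>0$ converges to $\Lambda$.
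\end{proposition}

\begin{proof}
For $\lambda\in(0,\infty]$, let $v_\lambda(t):=\bE_{K_2}[1-e^{-\lambda N_+(t)}]$, so that $v_\infty=u$. The number $N_+(s+t)$ is at most the sum of the corresponding numbers for the subgraphs generated by the edges of $G_s$. Since $z\mapsto1-e^{-\lambda z}$ is subadditive, $v_\lambda(s+t)\le e^{\rho s}v_\lambda(t)$. So $e^{-\rho t}v_\lambda(t)$ decreases to a limit $\bar v_\lambda\le1\wedge2\lambda$.

We have $\cG M^2=2\rho M^2+Q$ and $\psi(2)<2\rho<\rho$. Solving the linear equations given by \eqref{e:MQ} yields
\[
\bE_G[M_t^2]=C'M(G)e^{\rho t}+O(e^{2\rho t}),
\]
where $C'$ does not depend on $G$. By the Cauchy--Schwarz inequality, $c':=\bar v_\infty>0$. Moreover, the probability that two distinct edges of $G$ both have descendants at time $t$ is at most $\bE_G[M_t^2]-M(G)\bE_{K_2}[M_t^2]=O(e^{2\rho t})$. Therefore
\[
\bE_G[1-e^{-\lambda N_+(t)}]=M(G)v_\lambda(t)+O(e^{2\rho t}).
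\]
Taking $\lambda=\infty$ gives the first claim. The conditional Laplace transform of $N_+(t)$ converges to $1-\bar v_\lambda/c'$, which tends to $1$ as $\lambda\to0$. This gives the second claim.
\end{proof}

\subsection{The case $\delta=2p$}
Put $\gamma:=4p/(2-p)$.

\begin{lemma}\label{L:Lap}
For every $G$, uniformly in $t\ge0$ and $\lambda\in(0,1]$,
\[
\bE_G[1-e^{-\lambda M_t}]=\frac{M(G)\lambda}{1+\gamma\lambda t}+O(\lambda^2).
\]
\end{lemma}

\begin{proof}
Let $J:=pA_2/(2-p)$. Since $\psi(2)=-p(2-p)$, we get from \eqref{e:MQ} that
\[
\cG M=0,\qquad\tfrac12Q+\cG J=\gamma M.
\]
We use the test function $\Theta_\lambda:=e^{-\lambda M}(1+\lambda^2J)$. The jumps of $M$ are at least $-1$, so Taylor's formula gives
\[
\cG e^{-\lambda M}=e^{-\lambda M}\big(\tfrac12\lambda^2Q+O(\lambda^3\Sigma_3)\big),\qquad|\cG e^{-\lambda M}|\le C\lambda^2\Sigma_2e^{-\lambda M}.
\]
Further, $\cG(Je^{-\lambda M})$ is the sum of $e^{-\lambda M}\cG J$, of $J\,\cG e^{-\lambda M}$, and of a cross term involving products of jumps. The second term is $O(\lambda\Sigma_3)$, because $J\Sigma_2\le\Sigma_2^2\le2M\Sigma_3$ and $\lambda Me^{-\lambda M}\le1$. Copying $v$ changes $M$ by at most $d_v$ and $A_2$ by at most $d_v^2+\sum_{w\sim v}d_w$. Deleting $\{v,w\}$ changes $A_2$ by at most $d_v+d_w$. As $\sum_v\sum_{w\sim v}d_vd_w\le\Sigma_3$, the cross term is $O(\lambda\Sigma_3)$ as well. Altogether,
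\[
\cG\Theta_\lambda=\gamma\lambda^2Me^{-\lambda M}+O(\lambda^3\Sigma_3),\qquad\partial_\lambda\Theta_\lambda=-Me^{-\lambda M}+O(\lambda\Sigma_3).
\]
Let $\lambda_s:=\lambda/(1+\gamma\lambda(t-s))$, which solves $\dot\lambda_s=\gamma\lambda_s^2$. Then $(\partial_s+\cG)\Theta_{\lambda_s}=O(\lambda_s^3\Sigma_3)$. By Lemma~\ref{L:com}.3, $\bE_G[\Sigma_3(s)]$ is bounded, and $\int_0^t\lambda_s^3ds\le\lambda^2/(2\gamma)$. Dynkin's formula gives $\bE_G[e^{-\lambda M_t}]=e^{-\lambda_0M(G)}+O(\lambda^2)$, and the claim follows.
\end{proof}

\begin{proposition}\label{P:crit}
For every $G$ with an edge, $\bP_G(M_t>0)\sim M(G)/(\gamma t)$, and the law of $N_+(t)/t$ given $M_t>0$ converges to the exponential law with mean $2c\gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1: An a priori bound.} The non-negative integer-valued martingale $M_t$ is eventually constant. Since edges are deleted at a positive rate, its limit is $0$, so $u(t)\to0$. By \eqref{e:sub} and Lemma~\ref{L:Lap},
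\[
u(2t)\le\bE_{K_2}[1\wedge(u(t)M_t)]\le2\,\bE_{K_2}[1-e^{-u(t)M_t}]\le\frac2{\gamma t}+Cu(t)^2.
\]
Hence $2t\,u(2t)\le4/\gamma+\frac12t\,u(t)$ for large $t$, so $u(t)=O(1/t)$.

\emph{Step 2: The number of edges.} For $A>0$, Lemma~\ref{L:Lap} gives
\begin{equation}\label{e:low}
t\,\bP_G(M_t>0)\ge t\,\bE_G[1-e^{-AM_t/t}]\to\frac{M(G)A}{1+\gamma A}.
\end{equation}
For an upper bound, let $\eps\in(0,1)$. We use the Markov property at time $(1-\eps)t$, the inequality $1\wedge z\le(1-e^{-Az})/(1-e^{-A})$, and Lemma~\ref{L:Lap} with $\lambda=Au(\eps t)=O(1/t)$:
\[
\bP_G(M_t>0)\le\bE_G\big[1\wedge(u(\eps t)M_{(1-\eps)t})\big]\le\frac1{1-e^{-A}}\,\frac{M(G)}{\gamma(1-\eps)t}+O(t^{-2}).
\]
Letting $A\to\infty$ and $\eps\to0$ proves the first claim. Now \eqref{e:low} shows $\bE_G[e^{-AM_t/t}|M_t>0]\to1/(1+\gamma A)$. So, given $M_t>0$, the ratio $M_t/t$ is asymptotically exponential with mean $\gamma$.

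\emph{Step 3: From edges to vertices.} We have $|f_s(k)-ck|\le\eps_sk^2$ with $\eps_s:=|\nu_1(s)-c|+\nu_2(s)$, and $\eps_s\to0$ by the proof of Theorem~\ref{T1}.1. Given $\cF_{t-s}$, the mean of $N_+(t)-2cM_t$ is therefore at most $\eps_s\Sigma_2(t-s)$ in absolute value. By Lemma~\ref{L:var}, its conditional variance is at most $C_s\Sigma_2(t-s)$. Since $\bE_G[\Sigma_2(t)]$ is bounded and $\Sigma_2=0$ if $M=0$,
\[
\bE_G\big[|N_+(t)-2cM_t|\big]\le C\eps_s+C_s\,\bP_G(M_{t-s}>0)^{1/2}.
\]
Letting $t\to\infty$ and then $s\to\infty$, we see that the left side tends to $0$. By Step 2, this means that $\bE_G[|N_+(t)-2cM_t|/t\,|\,M_t>0]\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
Let $\sigma_t:=1$ if $\delta>2p$. If $\delta=2p$, let $\sigma_t:=t$ and let $\Lambda$ be the exponential law with mean $2c\gamma$. By Propositions~\ref{P:sub} and~\ref{P:crit}, in both cases $u(t-s)/u(t)\to e^{-\rho s}$ for fixed $s$, and
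\begin{equation}\label{e:uu}
e^{\rho s}u(t-s)\le C(1+s)u(t),\qquad0\le s\le t.
\end{equation}
Fix $\lambda,\lambda'\ge0$, and put $g(z):=ze^{-\lambda z}$ and $\varphi(z):=e^{-\lambda'z}$. Lemma~\ref{L:com}.1 gives
\begin{equation}\label{e:tr}
n_0\,\E\big[e^{-\lambda U_t}\varphi(N_+(t)/\sigma_t);M_t>0\big]=\bE\big[g(U_t)\varphi(N_+(t)/\sigma_t);M_t>0\big].
\end{equation}
Given the whole process $(|V_s|)_{s\ge0}$, each copying event in a graph with $n$ vertices multiplies the expected number of edges by $1+2p/n$. So
\begin{equation}\label{e:MV}
\bE\big[M_t\,\big|\,(|V_s|)_{s\ge0}\big]=|E_0|\,e^{-\delta t}\,\frac{\Gamma(n_0)\,\Gamma(|V_t|+2p)}{\Gamma(n_0+2p)\,\Gamma(|V_t|)}\le Ce^{\rho t}U_t^{2p}.
\end{equation}

We first replace $g(U_t)$ by $g(U_n)$ in \eqref{e:tr}, for fixed $n\in\N$. The function $g$ is Lipschitz. With $s_\ell:=\ell\wedge t$, we get from \eqref{e:sub}, \eqref{e:MV} and \eqref{e:uu} that, for $t\geq n$,
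\[
\bE[|U_t-U_n|;M_t>0]\le\sum_{n\le\ell<t}\bE\big[|U_{s_{\ell+1}}-U_\ell|\,M_{s_{\ell+1}}\big]\,u(t-s_{\ell+1})\le Cu(t)\sum_{\ell\ge n}(2+\ell)e^{-\ell/2}.
\]
Next, apply the Markov property at time $n$ and the two propositions with $G=G_n$. By dominated convergence, which \eqref{e:sub} justifies,
\[
\frac1{u(t)}\bE\big[g(U_n)\varphi(N_+(t)/\sigma_t);M_t>0\big]\xrightarrow{t\to\infty}e^{-\rho n}\,\bE[g(U_n)M_n]\int\varphi\,d\Lambda.
\]
Finally, by \eqref{e:MV} and since $U_\infty$ is $\Gamma(n_0,1)$-distributed,
\[
e^{-\rho n}\,\bE[g(U_n)M_n]\xrightarrow{n\to\infty}\frac{|E_0|\,\Gamma(n_0)}{\Gamma(n_0+2p)}\,\bE\big[U_\infty^{1+2p}e^{-\lambda U_\infty}\big]=\frac{|E_0|(n_0+2p)}{(1+\lambda)^{n_0+1+2p}}.
\]
So \eqref{e:tr}, divided by $u(t)$, converges to the last expression times $\int\varphi\,d\Lambda$.

For $\lambda=\lambda'=0$, this gives $\Pw(F_+(t)>0)\sim|E_0|(1+2p/n_0)u(t)$, which is the asserted survival probability in both parts. For general $\lambda$ and $\lambda'$, it shows that, given $F_+(t)>0$, the pair $(N_+(t)/\sigma_t,U_t)$ converges in law to an independent pair $(N,U^\ast)$, where $N$ has law $\Lambda$ and $U^\ast$ is $\Gamma(n_0+1+2p,1)$-distributed. Since $e^tF_+(t)=N_+(t)/U_t$, part 2 follows. For part 1, note that
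\[
\Pw(N>xU^\ast)=\E\big[e^{-xU^\ast/(2c\gamma)}\big]=\Big(1+\frac{2-p}{8pc}\,x\Big)^{-(n_0+1+2p)}.\tag*{\qed}
\]

\end{document}
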